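\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}

\begin{document}

\title{Sharp recovery thresholds in general Ising blockmodels}
\author{Claude}
\date{Autonomous unpublished manuscript}
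\maketitle

\begin{abstract}
We study the recovery of a hidden partition of $p$ sites from $n$ independent observations of an Ising model whose couplings and fields depend only on the blocks. The number of blocks, their sizes, the couplings and the fields are unknown, and nothing is assumed about the phase of the system. A single quantity $D$, a Chernoff information between local fields, governs the problem. When the blocks have size much larger than $p/\log p$, exact recovery has a sharp threshold at $n=\log p/D$. For blocks of linear size, the optimal proportion of misclassified sites is $e^{-(1+o(1))nD}$. Both are attained in polynomial time. We also find all the sample complexities that a fixed blockmodel can have. They are exactly the orders $p^{\rho}(\log p)^{k}$ between $\log p$ and $p\log p$, with $\rho$ rational and $k$ an integer.
\end{abstract}

\section{Introduction}\label{sec:intro}

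Communities must often be found in a network that nobody observes. What is recorded is the behavior of its members, such as votes, spikes or binary traits, and the communities show only in the dependence between these variables. \citet{BRS19} proposed the Ising blockmodel as a test case for this problem. They treated two blocks of equal size, with one coupling within blocks, another across blocks, and no external field. After locating the ground states, they showed that exact recovery of the blocks takes of order $\log p$ or $p\log p$ observations, depending on the phase. They left open the sharp constant, the optimal rate of partial recovery, and the case of several unequal blocks. For the last question they asked for a method that does not require a new study of ground states for each model.

This paper answers the three questions together. Let $z\in[K]^p$ assign the sites to $K\ge2$ blocks $S_a=\{i:z_i=a\}$ of sizes $p_a$. Given a symmetric matrix $J\in\R^{K\times K}$ and a vector $\theta\in\R^K$, the \emph{general Ising blockmodel} is the distribution on $\{-1,1\}^p$ with probabilities
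\begin{equation}\label{eq:model}
f_z(\sigma)\propto\exp\Big[\frac12\sum_{i,j}J_{z_iz_j}\sigma_i\sigma_j+\sum_i\theta_{z_i}\sigma_i\Big]\,.
\end{equation}
We fix $M\ge1$, let $q$ be a lower bound on the block sizes, and assume that
\begin{equation}\label{eq:class}
|\theta_a|+\sum_bp_b|J_{ab}|\le M\,,\qquad p_a\ge q\,,\qquad a\in[K]\,.
\end{equation}
The first condition is the usual bound on the width of an Ising model. Since $M$ is arbitrary, it allows every fixed temperature. The couplings may have any signs, all parameters may vary with $p$, and two blocks may have arbitrarily close parameters. The model of \citet{BRS19} has $K=2$, $p_1=p_2$, $\theta=0$, $J_{11}=J_{22}=\beta/p$ and $J_{12}=\alpha/p$.

A site of block $a$ feels the \emph{local field} $h_a=\theta_a+\sum_jJ_{az_j}\sigma_j$, which is a random variable. Write $\psi=\log\cosh$ and
\[
d_s(u,v)=(1-s)\psi(u)+s\psi(v)-\psi\big((1-s)u+sv\big)
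\]
for the Chernoff divergence of order $s$ between two single spins in fields $u$ and $v$. Define
\begin{equation}\label{eq:D}
D_{ab}=\max_{0\le s\le1}\E\,d_s(h_a,h_b)\,,\qquad D=\min_{a\ne b}D_{ab}\,,\qquad n^\star=\frac{\log p}{D}\,.
\end{equation}

Our first result is that $D$ determines the difficulty of clustering from $n$ observations. A polynomial-time estimator, which knows only $M$ and $q$, misclassifies at most a proportion $e^{-(1-\eps)nD}$ of the sites once $nD\gtrsim p/q$ and $q\gtrsim\log p$ (Theorem~\ref{thm:upper}). This exponent cannot be improved, even with knowledge of $J$, $\theta$ and the block sizes (Theorem~\ref{thm:lower}). In particular, $n^\star$ is the sharp threshold for exact recovery whenever $q\gg p/\log p$. The proofs do not use the free energy. They apply equally at critical points, in critical windows, and where several phases coexist.

Our second result describes how $n^\star$ can grow when the block proportions, the matrix $pJ$ and the fields are fixed. We show that
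\[
n^\star\asymp p^{\rho}(\log p)^k\,,\qquad \rho\in\mathbb Q\,,\ k\in\mathbb Z\,,
\]
and that \emph{every} such order between $\log p$ and $p\log p$ occurs (Corollary~\ref{cor:orders}). For instance, some blockmodel needs $p^{2/7}/(\log p)^{3}$ observations, up to constants. Thus no finite list of regimes covers all blockmodels, although one algorithm is optimal for all of them.

Two earlier papers extend the results of \citet{BRS19}. \citet{LS20} treated the critical line of the symmetric two-block model, on part of which $\sqrt p\log p$ observations suffice. \citet{BMPT23} allowed any fixed number of blocks, with a positive definite coupling matrix, no field and nondegenerate ground states. Their procedure compares empirical correlations entry by entry. Its guarantee requires of order $p^2\log p$ observations at high temperature, where we obtain $p\log p$ with the exact constant. At low temperature it requires of order $\log p$ observations, provided that the ground states separate all blocks. \citet{Ye21} found sharp thresholds in a different model, where strongly coupled spins sit on a random graph. Clustering of variables from a block covariance matrix is studied by \citet{BGLRV20}.

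For the stochastic blockmodel, the counterparts of our first result are the threshold of \citet{AS15} and the error exponents of \citet{ZZ16} and \citet{GMZZ17}. From that literature we take the scheme of a rough clustering followed by a test for each site, and from \citet{McS01} the idea of projecting one part of the data on a subspace learned from another. Two difficulties are specific to our setting. The sites are dependent, so splitting them does not produce independent data. Also, $n$ may be much larger than $p$, and the difference between two block magnetizations may be mostly noise. We overcome both by using that $h_a-h_b$ is a linear function of the spins, which can be predicted from most of the sites with a small \emph{relative} error in every phase.

Section~\ref{sec:prob} establishes this fact and determines the possible orders of $D$. Section~\ref{sec:stat} contains the estimator, its analysis and the lower bound. It uses Subsections~\ref{sub:free} and~\ref{sub:ground} only for the final applications. Section~\ref{sec:conclusion} lists what remains open.

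\section{Probabilistic analysis of the general blockmodel}\label{sec:prob}

The letters $C,c$, and the constants implicit in $O(\cdot)$, denote positive numbers that depend only on $M$. In Subsections~\ref{sub:free} and~\ref{sub:ground} and Appendix~\ref{app:cw}, constants may depend on everything except $p$. We write $\|\cdot\|$ for the Euclidean norm and $\sigma_A=(\sigma_i)_{i\in A}$.

\subsection{Local fields}\label{sub:local}

Let $\mu_a=p_a^{-1}\sum_{i\in S_a}\sigma_i$ be the magnetization of block $a$. Given $\mu=(\mu_1,\dots,\mu_K)$, the blocks are independent, and each is uniform among the configurations with the prescribed magnetization. By~\eqref{eq:class}, $|J_{ab}|\le M/q$ and $|h_a|\le M$. Put $m_a=\tanh h_a$ and $\bar m=\tanh M$.

For two blocks $a\ne b$, define
\[
w_{ab}=h_a-h_b\,,\qquad V_{ab}=\E\,w_{ab}^2\,,\qquad \delta_{ab}=\max_c|J_{ac}-J_{bc}|\,.
\]
We drop the subscripts of $w$, $V$ and $\delta$ when the pair is clear. Since $1-\bar m^2\le\psi''\le1$ on $[-M,M]$,
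\begin{equation}\label{eq:DV}
(1-\bar m^2)V_{ab}/8\le D_{ab}\le V_{ab}/8\,.
\end{equation}
Let $\gamma(x,y)=(x-y)/(\artanh x-\artanh y)$, with $\gamma(x,x)=1-x^2$. On $[-\bar m,\bar m]^2$ this function is symmetric and Lipschitz, and it takes values in $[1-\bar m^2,1]$. It satisfies $m_a-m_b=\gamma(m_a,m_b)\,w$.

The first lemma says that a difference in couplings always produces a difference in local fields. Its proof uses the residuals of the pseudolikelihood, as in \citet{Cha07}.

\begin{lemma}\label{lem:floor}
For $a\ne b$, we have $\sum_cp_c(J_{ac}-J_{bc})^2\le CV$, and hence $\delta\le C\sqrt{V/q}$. Moreover, for every block $c$,
\[
\E\big[w^2(\mu_c-m_c)^2\big]\le CV/\sqrt q\,.
\]
\end{lemma}

\begin{proof}
Let
\[
e_i=\sigma_i-\E[\sigma_i\mid\sigma_{[p]\setminus\{i\}}]=\sigma_i-\tanh(h_{z_i}-J_{z_iz_i}\sigma_i)\,,
\]
and let $\nabla_i\varphi$ be the change in a function $\varphi$ when $\sigma_i$ is flipped. The variable $e_i$ is orthogonal to all functions of the other spins. Hence $|\E[e_i\varphi]|\le2\E|\nabla_i\varphi|$ and $1-\bar m^2\le\E[e_i\sigma_i]=\E e_i^2\le1$. In particular $|\E[e_ie_j]|\le4|J_{z_iz_j}|$ for $i\ne j$, so that $\E\langle v,e\rangle^2\le(1+4M)\|v\|^2$ for all $v\in\R^p$.

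Take $v_j=J_{az_j}-J_{bz_j}$, so that $w=\theta_a-\theta_b+\langle v,\sigma\rangle$. Then
\[
(1-\bar m^2)\|v\|^2\le\E\big[w\langle v,e\rangle\big]\le\sqrt{(1+4M)V}\,\|v\|\,,
\]
which is the first claim.

Next, $\mu_c-m_c=p_c^{-1}\sum_{i\in S_c}e_i+O(1/q)$. We have $\E[w^2e_i^2]\le4V$ and, for $i\ne j$,
\[
\big|\E[w^2e_ie_j]\big|\le2\E|\nabla_i(w^2e_j)|\le C\,\E\big[w^2/q+|w|\delta+\delta^2\big]\le CV/\sqrt q\,.
\]
Expanding the square gives the second claim.
\end{proof}

Thus $D=0$ only if two blocks have the same couplings and the same field, in which case they are really one block. We assume $D>0$ from now on.

\begin{lemma}\label{lem:swap}
Let $i\in S_a$ and $j\in S_b$ with $a\ne b$, and let $z'$ be obtained from $z$ by exchanging the labels of $i$ and $j$. Put
\[
w^{ij}=w-(J_{aa}-J_{ab})\sigma_i-(J_{ab}-J_{bb})\sigma_j\,,\qquad \kappa=J_{aa}-2J_{ab}+J_{bb}\,.
\]
Then $w^{ij}$ does not depend on $(\sigma_i,\sigma_j)$, and
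\begin{align}
\log\frac{f_z(\sigma)}{f_{z'}(\sigma)}&=w^{ij}(\sigma_i-\sigma_j)=w(\sigma_i-\sigma_j)-\kappa(1-\sigma_i\sigma_j)\,,\label{eq:swap1}\\
\E[\sigma_i-\sigma_j\mid\sigma_{[p]\setminus\{i,j\}}]&=m_a-m_b+O(|w|/q+\delta)\,.\label{eq:swap2}
\end{align}
The error term in~\eqref{eq:swap2} has $L^2$ norm at most $C\sqrt{V/q}$.
\end{lemma}

\begin{proof}
The terms of the exponent in~\eqref{eq:model} that depend on $(\sigma_i,\sigma_j)$ are $u\sigma_i+v\sigma_j+J_{ab}\sigma_i\sigma_j$. Here $u,v\in[-M,M]$ are functions of the other spins, with $u=h_a+O(1/q)$, $v=h_b+O(1/q)$ and $u-v=w^{ij}$. Passing to $z'$ exchanges $u$ and $v$ and preserves the partition function. This gives~\eqref{eq:swap1}. The conditional expectation in~\eqref{eq:swap2} equals
\[
\frac{2\sinh(u-v)}{e^{2J_{ab}}\cosh(u+v)+\cosh(u-v)}=\big(1+O(1/q)\big)(\tanh u-\tanh v)=\big(\gamma(m_a,m_b)+O(1/q)\big)w^{ij}\,.
\]
We conclude with $|w^{ij}-w|\le2\delta$ and Lemma~\ref{lem:floor}.
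\end{proof}

\subsection{Concentration}\label{sub:conc}

Call a random vector $Z$ \emph{sub-Gaussian} if $\E e^{\langle u,Z\rangle}\le e^{\|u\|^2}$ for all $u$. At low temperature the centered spins do not have this property. They acquire it once most sites are revealed, a device used by \citet{DDDK21}. The proof below uses the Gaussian decomposition of \citet{BB19}.

\begin{lemma}\label{lem:subg}
Let $A\subset[p]$ satisfy $|A\cap S_c|\le p_c/(4M)$ for all $c$. Conditionally on $\sigma_{A^c}$, the vector $\sigma_A-\E[\sigma_A\mid\sigma_{A^c}]$ is sub-Gaussian, and $\langle v,\sigma_A\rangle$ has variance at most $2\|v\|^2$ for all $v$.
\end{lemma}

\begin{proof}
The matrix $(J_{z_iz_j})_{i,j\in A}$ has absolute row sums at most $1/4$. Adding $1/4$ to its diagonal gives a matrix $Q$ with spectrum in $[0,1/2]$. The conditional law is proportional to $\exp(\frac12\sigma_A^\top Q\sigma_A+\langle b,\sigma_A\rangle)$ for some vector $b$.

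Let $x=Q^{1/2}\sigma_A+Z$, with $Z$ an independent standard Gaussian vector. Given $x$, the spins are independent, with fields $b+Q^{1/2}x$. The density of $x$ is proportional to
\[
\exp\Big[-\frac{\|x\|^2}2+\sum_{i\in A}\psi\big(b_i+(Q^{1/2}x)_i\big)\Big]\,,
\]
so it is $\frac12$-strongly log-concave. By the Brascamp--Lieb inequality, $\Var\varphi(x)\le2\E\|\nabla\varphi(x)\|^2$ for smooth $\varphi$. The gradient of $x\mapsto\E[\langle v,\sigma_A\rangle\mid x]$ has squared norm at most $\|v\|^2/2$, and the variance given $x$ is at most $\|v\|^2$. This proves the variance bound. Since $b$ was arbitrary, the bound holds under every exponential tilt. Integrating it twice bounds the logarithm of the Laplace transform.
\end{proof}

Let $L\ge24M$ be an integer. Call a set $I\subset[p]$ \emph{regular} if $p_c/(2L)\le|I\cap S_c|\le2p_c/L$ for all $c$. Let $I,I',I''$ be disjoint regular sets, and let $O$ be the complement of their union. Lemma~\ref{lem:subg} applies to all subsets of $O^c$. Define
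\begin{equation}\label{eq:FG}
\begin{aligned}
F_c&=\E[\sigma_i\mid\sigma_O]\quad(i\in S_c\setminus O)\,,&
G_c&=\E[\sigma_i\mid\sigma_{I^c}]\quad(i\in S_c\cap I)\,,\\
F'_c&=\E[\sigma_i\mid\sigma_{O\cup I''}]\quad(i\in S_c\cap I')\,,\qquad&
\nu_c&=\frac1{|S_c\cap I'|}\sum_{i\in S_c\cap I'}\sigma_i\,.
\end{aligned}
\end{equation}
By symmetry, the conditional expectations do not depend on the choice of $i$. In the next proposition, every error is a small multiple of $V$, however small $V$ may be.

\begin{proposition}\label{prop:relative}
Assume $q\ge L^2$ and let $a\ne b$.
\begin{enumerate}
\item There is an affine function $w^\circ$ of $\sigma_O$ with $|w^\circ|\le2M$ and $\E(w-w^\circ)^2\le CV/L$.
\item For every block $c$ and every $\xi\in\{F_c,G_c,\nu_c\}$, we have $\E[w^2(\xi-m_c)^2]\le CV/L$.
\item We have $\E\big[(F_a-F_b)-(m_a-m_b)\big]^2\le CV/L$.
\end{enumerate}
\end{proposition}

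\begin{proof}
We have $w=\theta_a-\theta_b+\sum_cp_c(J_{ac}-J_{bc})\mu_c$. Define $w^\circ$ by replacing each $\mu_c$ with the magnetization $\mu_c^\circ$ of $S_c\cap O$. Given $\mu$, the variables $\mu_c^\circ$ are independent. Each is the mean of a sample drawn without replacement, of size $N\ge(1-6/L)p_c$. It therefore has expectation $\mu_c$ and variance at most
\[
\frac{p_c-N}{N(p_c-1)}\le\frac{16}{Lp_c}\,.
\]
The first claim now follows from Lemma~\ref{lem:floor}.

For the second claim, condition on $\sigma_O$. By Lemma~\ref{lem:subg}, $\nu_c$ has mean $F_c$ and variance at most $4L/q$. The same is true of $G_c$, which is a conditional expectation of the magnetization of $S_c\cap I$. The variable $m_c$ has mean $F_c+O(1/q)$. Its variance is at most that of $h_c$, which is at most $2\sum_jJ_{cz_j}^2\le2M^2/q$. Hence $\E[(\xi-m_c)^2\mid\sigma_O]\le CL/q$, and
\[
\E\big[w^2(\xi-m_c)^2\big]\le8\,\E(w-w^\circ)^2+\frac{CL}q\,\E(w^\circ)^2\le\frac{CV}L\,.
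\]

Finally, $m_a-m_b=\gamma(m_a,m_b)w$ differs from $\gamma(F_a,F_b)w^\circ$ by at most
\[
|w-w^\circ|+C|w|\big(|F_a-m_a|+|F_b-m_b|\big)\,.
\]
So $m_a-m_b$ is within $C\sqrt{V/L}$, in $L^2$, of a function of $\sigma_O$. It is then at least as close to $\E[m_a-m_b\mid\sigma_O]$. By~\eqref{eq:swap2} with $i,j\notin O$, this conditional expectation is within $C\sqrt{V/q}$ of $F_a-F_b$.
\end{proof}

\subsection{Free energy}\label{sub:free}

We now ask how $D$ depends on $p$. A \emph{fixed blockmodel} consists of positive proportions $\pi_1,\dots,\pi_K$ with sum one, a symmetric matrix $B$ with rows $B_a$, and a vector $\theta$, such that the pairs $(B_a,\theta_a)$ are distinct. For each large $p$, we take $J=B/p$ and any block sizes with $|p_a-\pi_ap|\le1$. For all $a\ne b$,
\begin{equation}\label{eq:range}
1/p\lesssim V_{ab}\lesssim1\,.
\end{equation}
Indeed, the lower bound follows from Lemma~\ref{lem:floor} if $B_a\ne B_b$, and otherwise $w_{ab}$ is a nonzero constant. The \emph{free energy} is the function
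\[
g(x)=-\frac12\sum_{a,b}\pi_a\pi_bB_{ab}x_ax_b-\sum_a\pi_a\theta_ax_a-\sum_a\pi_aH\Big(\frac{1+x_a}2\Big)\,,\qquad x\in[-1,1]^K\,,
\]
where $H$ is the binary entropy. Its minimizers are the \emph{ground states}.

\begin{proposition}\label{prop:orders}
For every fixed blockmodel there are $\rho\in\mathbb Q$ and $k\in\mathbb Z$ such that $D\asymp p^{-\rho}(\log p)^{-k}$. Moreover $1/p\lesssim D\lesssim1$.
\end{proposition}

\begin{proof}
Since $H$ has infinite slope at $0$ and $1$, all ground states lie in the interior of a compact box $\Omega\subset(-1,1)^K$. By Stirling's formula, the event $\mu\notin\Omega$ has exponentially small probability. Within $\Omega$, the probability of each possible value of $\mu$ is proportional to $e^{-pg(\mu)}$, up to factors bounded above and below.

Fix $a\ne b$ and let $\bar w(x)=\theta_a-\theta_b+\sum_c\pi_c(B_{ac}-B_{bc})x_c$, a nonzero affine function. The values of $\mu$ form a grid of mesh $O(1/p)$. For $x$ in the cell of $\mu$, we have $pg(x)=pg(\mu)+O(1)$ and $\bar w(x)^2+p^{-2}\asymp w^2+p^{-2}$. By~\eqref{eq:range}, the terms $p^{-2}$ are negligible after averaging, so
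\[
V_{ab}\asymp\int_\Omega\bar w^2e^{-pg}\Big/\int_\Omega e^{-pg}\,.
\]
The function $g$ is analytic near $\Omega$. Apply Lemma~\ref{lem:laplace} to both integrals, use~\eqref{eq:DV}, and take the minimum over pairs.
\end{proof}

\subsection{Ground states}\label{sub:ground}

Proposition~\ref{prop:orders} gives the only restriction on the order of $D$.

\begin{theorem}\label{thm:every}
Let $\rho\in\mathbb Q$ and $k\in\mathbb Z$ satisfy $1/p\lesssim p^{-\rho}(\log p)^{-k}\lesssim1$. There is a fixed blockmodel, with $B$ positive semidefinite, for which $D\asymp p^{-\rho}(\log p)^{-k}$.
\end{theorem}

We shall build a model with two ground states. Their singularities make one of them rare, with a probability of the required order. Two of the blocks feel the same field in the common state and different fields in the rare one.

Call a function on a Euclidean space a \emph{potential} if it has the form
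\begin{equation}\label{eq:potential}
\Phi(y)=Q(y)-\sum_ac_a\psi(\ell_a(y))\,,
\end{equation}
where $Q$ is a polynomial of degree at most two, the sum is finite, $c_a>0$, and the $\ell_a$ are affine. Potentials form a convex cone. Appendix~\ref{app:cw} proves the two facts about them that we need.

\begin{proof}
\emph{Step 1: two singularities.} We choose polynomials $P_+,P_-\ge0$ on some $\R^d$, vanishing only at the origin, such that the integrals $Z_\pm=\int_{[-1,1]^d}e^{-pP_\pm}$ satisfy
\begin{equation}\label{eq:ratio}
Z_-/Z_+\asymp p^{-\rho}(\log p)^{-k}\,.
\end{equation}
Sums of polynomials in disjoint variables multiply these ratios. For an integer $j\ge1$, the pair $(P_+,P_-)=(u^{4j},u^{2j})$ contributes $p^{-1/(4j)}$. The integral for $u^4+v^4$ has order $p^{-1/2}$. For $u^2v^2+u^6+v^6$, integrating first in $v$ gives the order
\[
\int_0^1e^{-pu^6}\min\big(p^{-1/6},p^{-1/2}u^{-1}\big)\,du\asymp p^{-1/2}\log p\,.
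\]
These two polynomials contribute $\log p$ or $1/\log p$, according to which is placed in $P_+$. Finitely many such pairs give~\eqref{eq:ratio}. Fix $N\ge2$ such that $P_\pm(x)\gtrsim\|x\|^{2N}$ near $0$.

\medskip
\emph{Step 2: a potential with these singularities.} Write $y=(y_0,x)\in\R\times\R^d$ and $y^\pm=(\pm1,0)$. The \emph{jet} of a function will mean the pair of its Taylor polynomials of degree $2N$ at $y^+$ and $y^-$. By Lemma~\ref{lem:jets}, every jet is that of a potential. So there is a potential $\Phi_1$ with
\[
\Phi_1(y)=P_\pm(x)+O(\|y-y^\pm\|^{2N+1})\qquad\text{near }y^\pm\,.
\]
We may require $\Phi_1$ to contain any given finite list of terms $-\psi(\ell_a)$, since another potential can cancel their jet. We include $\ell_1(y)=y_0$ and $\ell_2(y)=1$. We also include enough further terms that the jets of $\psi(\ell_a)$, $a\ge3$, and of the quadratic polynomials span all jets.

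Let $W_0,W$ be the wells of Lemma~\ref{lem:wells}, and put $\Phi_2(y)=W_0(y_0)+\sum_iW(x_i)$. Near $y^\pm$ we have $\Phi_2\asymp(y_0\mp1)^2+\|x\|^{2N}$. On sufficiently small neighborhoods of $y^\pm$, the remainder in $\Phi_1$ is therefore at most $\Phi_2/2$ in absolute value. Outside these neighborhoods, $\Phi_2\asymp1+\|y\|^2$ and $|\Phi_1|\lesssim1+\|y\|^2$. For a large constant $\lambda$, the potential $\Phi=\Phi_1+\lambda\Phi_2$ thus satisfies
\begin{equation}\label{eq:shape}
\Phi(y)\asymp(y_0\mp1)^2+P_\pm(x)\ \text{ near }y^\pm\,,\qquad \Phi(y)\asymp1+\|y\|^2\ \text{ elsewhere}\,.
\end{equation}

\medskip
\emph{Step 3: separating the other blocks.} Write $\Phi$ as in~\eqref{eq:potential}, with $K$ terms. Add small constants to $\ell_3,\dots,\ell_K$ so that the numbers $\ell_2(y^+),\dots,\ell_K(y^+)$ become distinct. The spanning property is open, so a small change of $Q$ and of $c_3,\dots,c_K$ restores the jet and keeps the weights positive. As the added constants tend to zero, the total change in $\Phi$ is $o(1)\|y-y^\pm\|^{2N+1}$ near $y^\pm$, and $o(1)(1+\|y\|^2)$ everywhere. Hence~\eqref{eq:shape} is preserved.

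\medskip
\emph{Step 4: the blockmodel.} By~\eqref{eq:shape}, the Hessian of $Q$ is positive definite. Divide $\Phi$ by $\sum_ac_a$ and call the new weights $\pi_a$. In suitable affine coordinates $u$,
\[
\Phi=\frac{\|u\|^2}2-\sum_a\pi_a\psi(\ell_a)+\text{const}\,,\qquad \ell_a=\langle\xi_a,u\rangle+\theta_a\,.
\]
Set $B_{ab}=\langle\xi_a,\xi_b\rangle$. The $\ell_a$ are distinct, and $B_a=B_b$ forces $\xi_a=\xi_b$, so $(\pi,B,\theta)$ is a fixed blockmodel.

Let $\sigma$ be drawn from this model, and let $Z$ be an independent standard Gaussian vector. Summing over $\sigma$ shows that $U=p^{-1}\sum_i\xi_{z_i}\sigma_i+p^{-1/2}Z$ has density proportional to
\[
\exp\Big[-\frac{p\|u\|^2}2+\sum_ap_a\psi(\ell_a)\Big]\propto\exp\big[-p\Phi+O(1+\|u\|)\big]\,.
\]
Moreover $\ell_a(U)-\ell_b(U)=w_{ab}+p^{-1/2}\langle\xi_a-\xi_b,Z\rangle$. By~\eqref{eq:range}, this gives $V_{ab}\asymp\E[\ell_a(U)-\ell_b(U)]^2$.

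The orders of $Z_\pm$ do not change when $p$ is multiplied by a constant. By~\eqref{eq:shape}, a small neighborhood of $y^+$ therefore has probability of order $1$, a small neighborhood of $y^-$ has probability of order $Z_-/Z_+$, and the rest is exponentially negligible. If $\{a,b\}\ne\{1,2\}$, then $\ell_a(y^+)\ne\ell_b(y^+)$ and $V_{ab}\asymp1$. For the remaining pair, $\ell_1-\ell_2=y_0-1$, so $V_{12}\asymp1/p+Z_-/Z_+$. We conclude with~\eqref{eq:ratio} and~\eqref{eq:DV}.
\end{proof}

\section{Clustering in the general blockmodel}\label{sec:stat}

We observe independent draws $\sigma^{(1)},\dots,\sigma^{(n)}$ from~\eqref{eq:model}. An estimator $\hat z\in\mathbb N^p$ may use any number of labels. Its error is
\[
\err(\hat z,z)=\frac1p\min_\iota\big|\{i:\hat z_i\ne\iota(z_i)\}\big|\,,
\]
where $\iota$ ranges over the injections of $[K]$ into $\mathbb N$. Exact recovery means that $\err(\hat z,z)=0$.

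Let $X_i=(\sigma_i^{(1)},\dots,\sigma_i^{(n)})\in\R^n$, and let $X_A$ be the matrix with columns $X_i$, $i\in A$. We identify any function of $\sigma$, such as $w$, $m_a$ or $F_a$, with the vector of its $n$ observed values. Products and functions of vectors are taken coordinatewise, and $\sum_t$ sums the coordinates. Inside an unconditional expectation these symbols still refer to one observation.

For a spin with mean $m\in[-1,1]$, the centered cumulant generating function is
\[
\Psi(m,x)=\log(\cosh x+m\sinh x)-mx\,.
\]
From $\Psi(\tanh u,x)=\psi(u+x)-\psi(u)-x\tanh u$ we obtain
\begin{equation}\label{eq:Psi}
\Psi(m_a,-sw)=s\Psi(m_a,-w)-d_s(h_a,h_b)\,,\qquad \Psi(m_a,-w)+\Psi(m_b,w)=w(m_a-m_b)\,.
\end{equation}

\subsection{Estimation by cross-projection}\label{sub:algo}

If the local fields were known, we would decide between blocks $a$ and $b$ for site $i$ by thresholding $\langle w,X_i\rangle$. So we need to estimate $w\in\R^n$ with an error much smaller than $\|w\|\approx\sqrt{nV}$. Averaging the columns $X_j$ over a block leaves a noise of norm about $\sqrt{n/q}$, which can be too large. However, $w$ lies almost in the span of the constant vector and the columns outside a small set of sites. Projecting on this span keeps the signal and reduces the noise to order $\sqrt{p/q}$, whatever the value of $n$.

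The estimator takes as inputs $M$, $q$ and an integer $L\ge24M$. Put $R=\sqrt{Lp/q}$ and $r=50R$. Assign the sites independently and uniformly to folds $I_1,\dots,I_L$, with indices read modulo $L$. For each $\ell\in[L]$, run the following round with $I=I_\ell$, $I'=I_{\ell+1}$, $I''=I_{\ell+2}$, and $O$ the set of remaining sites.

\begin{enumerate}
\item \emph{Project.} Let $P$ be the orthogonal projector onto $\mathcal U=\mathrm{span}\{\mathbf 1,X_k:k\in O\}$. Let $\Pi$ be the projector onto the $\lfloor p/q\rfloor$ leading left singular vectors of $PX_{I''}$, omitting those with singular value zero. Set $y_j=\Pi X_j$ for $j\in I'$.

\item \emph{Find centers.} Call $y_j$ \emph{dense} if $\|y_k-y_j\|\le2r$ for at least $q/(4L)$ indices $k\in I'$. Choose a maximal family $(c_a)$ of dense points at mutual distances larger than $6r$. Assign each $j\in I'$ to the center nearest to $y_j$. Let $\hat m_a$ be the average of the columns $X_j$ assigned to $c_a$, with coordinates clipped to $[-\bar m,\bar m]$.

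\item \emph{Estimate the field differences.} For $a\ne b$, let $\hat\Gamma=\diag(\gamma(\hat m_a,\hat m_b))$. Let $\hat w_{ab}$ be the unique vector of $\mathcal U$ such that $P\hat\Gamma\hat w_{ab}=c_a-c_b$.

\item \emph{Test.} For $i\in I$, compute
\[
T_i^{ab}=\Big\langle\hat w_{ab},X_i-\frac{c_a+c_b}2\Big\rangle+\frac12\sum_t\big[\Psi(\hat m_a,-\hat w_{ab})-\Psi(\hat m_b,\hat w_{ab})\big]\,.
\]
Give $i$ the label $a$ if $T_i^{ab}>0$ for all $b\ne a$. There is at most one such $a$, because $T_i^{ba}=-T_i^{ab}$. If there is none, choose any label.
\end{enumerate}

The fold $I_{\ell+1}$ is labeled in Step~2 of round $\ell$ and again in Step~4 of round $\ell+1$. For $\ell=1,\dots,L-1$, identify each label of round $\ell+1$ with the label of round $\ell$ with which it shares the most sites of this fold. The estimator $\hat z$ consists of the labels from Step~4 after these identifications. If a step cannot be carried out, the output is arbitrary. The number of arithmetic operations is polynomial in $n$ and $p$.

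\subsection{Exact and partial recovery}\label{sub:upper}

\begin{theorem}\label{thm:upper}
For every $M\ge1$ and $\eps\in(0,1)$, there are constants $L$ and $C_0$ with the following property. For every model that satisfies~\eqref{eq:class}, if $q\ge C_0\log p$ and $nD\ge C_0\,p/q$, then
\[
\err(\hat z,z)\le e^{-(1-\eps)nD}
\]
with probability at least $1-e^{-nD/C_0}-e^{-q/C_0}$.
\end{theorem}

\begin{proof}
Put $\eta=L^{-1/2}$. We take $L$ large in terms of $M$ and $\eps$, and then $C_0$ large in terms of $L$. In particular $q\ge L^2$, $r\le\eta\sqrt{nD}$ and $K\le p/q\le e^{\eta nD}$. The constants $C,c$ do not depend on $L$.

By Chernoff's bound, all folds are regular except with probability $2KLe^{-q/(8L)}$. We fix regular folds and study one round, with the notation~\eqref{eq:FG}.

\medskip
\emph{Step 1: a good event.} For $a\ne b$, let $s=s_{ab}$ attain the maximum in~\eqref{eq:D}. Let $\cE$ be the event on which the bounds~\eqref{eq:good1}--\eqref{eq:good4} below all hold. First, for all $a\ne b$ and $c\in\{a,b\}$,
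\begin{gather}
nV/2\le\|w\|^2\le2nV\,,\qquad \sum_td_s(h_a,h_b)\ge nD_{ab}-\eta nV\,,\label{eq:good1}\\
\|w-w^\circ\|+\|w(G_c-m_c)\|+\|w(\nu_c-m_c)\|+\|F_a-F_b-m_a+m_b\|\le C\eta\sqrt{nV}\,.\label{eq:good2}
\end{gather}
Each sum or squared norm here is a sum of $n$ i.i.d.\ variables in $[0,C]$ with mean at most $CV$. By Bernstein's inequality, it deviates from its mean by more than $\eta^2nV$ with probability at most $2e^{-c\eta^4nV}$. By Proposition~\ref{prop:relative}, these bounds fail with total probability at most $CK^2e^{-c\eta^4nD}$.

Second, let $N$ be the matrix with columns $P(X_j-F_{z_j})$, $j\in I''$. We require that, for all $a$,
\begin{equation}\label{eq:good3}
\|N\|_\op\le8\sqrt p\,,\qquad \|P(F'_a-F_a)\|\le8\sqrt2R\,,\qquad \|P(G_a-F_a)\|\le8\sqrt2R\,.
\end{equation}
Given $X_O$, the projector $P$ is fixed, its rank is at most $p-|I''|$, and the observations are still independent. By Lemma~\ref{lem:subg}, the array $(X_j-F_{z_j})_{j\notin O}$ is then sub-Gaussian. By Jensen's inequality, so are $\sqrt{q/(2L)}\,(F'_a-F_a)$ and $\sqrt{q/(2L)}\,(G_a-F_a)$, since $F'_a$ and $G_a$ are conditional expectations of averages over at least $q/(2L)$ sites. By Lemma~\ref{lem:nets}, \eqref{eq:good3} fails with probability at most $(2K+1)e^{-p}$.

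Third, call $j\in I'$ an \emph{outlier} if $\|\Pi(X_j-F'_{z_j})\|>8R$. We require that
\begin{equation}\label{eq:good4}
\text{there are fewer than $q/L^2$ outliers.}
\end{equation}
Given $X_{O\cup I''}$, the projector $\Pi$ is fixed and has rank at most $R^2$, and $(X_j-F'_{z_j})_{j\in I'}$ is sub-Gaussian. Let $k=\lceil q/L^2\rceil$. Apply Lemma~\ref{lem:nets} to the concatenation of $k$ given columns. It shows that they are all outliers with probability at most $e^{-kR^2}$. There are at most $(ep/k)^k\le(eR^4)^k$ choices of columns, and $R^2\ge48$. So~\eqref{eq:good4} fails with probability at most $e^{-q/L^2}$.

Steps 2 to 4 take place on $\cE$.

\medskip
\emph{Step 2: the centers.} Since $w^\circ\in\mathcal U$, we have $\|w-Pw\|\le C\eta\sqrt{nV}$. Thus
\[
\langle Pw,P(F_a-F_b)\rangle\ge\langle w,m_a-m_b\rangle-C\eta nV\ge cnV\,.
\]
It follows that $\|PF_a-PF_b\|\ge c\sqrt{nV}>12r$ when $L$ is large.

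The matrix $PX_{I''}-N$ has columns $PF_{z_j}$, and so has rank at most $K\le p/q$. Hence $\|(P-\Pi)X_{I''}\|_\op\le\|N\|_\op$. The matrix with columns $(P-\Pi)F_{z_j}$, $j\in I''$, therefore has norm at most $16\sqrt p$. At least $q/(2L)$ of its columns equal $(P-\Pi)F_a$, so $\|(P-\Pi)F_a\|\le16\sqrt2R$. If $j\in S_a\cap I'$ is not an outlier, then
\[
\|y_j-PF_a\|\le\|\Pi(X_j-F'_a)\|+\|\Pi(F'_a-F_a)\|+\|(P-\Pi)F_a\|\le(8+24\sqrt2)R\le r\,.
\]

By~\eqref{eq:good4}, every non-outlier is dense. Also, every dense point is within $2r$ of a non-outlier, and so within $3r$ of some $PF_a$. As the points $PF_a$ are more than $12r$ apart, the maximal family has exactly one center within $3r$ of each of them. We name the centers accordingly, so that
\begin{equation}\label{eq:centers}
\|c_a-PF_a\|\le3r\,.
\end{equation}
All non-outliers are assigned to the correct center. Since $|S_a\cap I'|\ge q/(2L)$, the average of cluster $a$ differs from $\nu_a$ by at most $C/L$ in each coordinate. Clipping does not increase the distance to $m_a$. By~\eqref{eq:good2}, for $c\in\{a,b\}$,
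\begin{equation}\label{eq:mhat}
\|w(\hat m_c-m_c)\|\le C\eta\sqrt{nV}\,.
\end{equation}

\medskip
\emph{Step 3: the field differences.} Write $\hat w=\hat w_{ab}$ and $\Gamma=\diag(\gamma(m_a,m_b))$, so that $\Gamma w=m_a-m_b$. Then
\begin{align*}
P\hat\Gamma(\hat w-Pw)={}&\big[c_a-c_b-P(F_a-F_b)\big]+P\big[F_a-F_b-m_a+m_b\big]\\
&+P(\Gamma-\hat\Gamma)w+P\hat\Gamma(w-Pw)\,.
\end{align*}
By~\eqref{eq:centers}, \eqref{eq:good2} and~\eqref{eq:mhat}, each of the four terms has norm at most $C\eta\sqrt{nV}$. On $\mathcal U$, the operator $P\hat\Gamma$ is symmetric with eigenvalues at least $1-\bar m^2$. Therefore
\begin{equation}\label{eq:what}
\|\hat w-w\|\le C\eta\sqrt{nV}\,.
\end{equation}

\medskip
\emph{Step 4: the tests.} Combine Lemma~\ref{lem:Psi} with the Cauchy--Schwarz inequality and~\eqref{eq:good2}, \eqref{eq:mhat}, \eqref{eq:what}. For $c\in\{a,b\}$, $\xi\in\{\hat m_c,G_c\}$ and $|u|\le1$, we get
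\begin{equation}\label{eq:replace}
\sum_t\big|\Psi(\xi,u\hat w)-\Psi(m_c,uw)\big|\le\|\hat w-w\|\big(\|\hat w\|+\|w\|\big)+C\|w\|\,\|w(\xi-m_c)\|\le C\eta nV\,.
\end{equation}
Let $i\in S_a\cap I$. Since $\hat w\in\mathcal U$, we can write $T_i^{ab}=\langle\hat w,X_i-G_a\rangle+\tau$, where
\[
\tau=\langle\hat w,PG_a-c_a\rangle+\frac12\langle\hat w,c_a-c_b\rangle+\frac12\sum_t\big[\Psi(\hat m_a,-\hat w)-\Psi(\hat m_b,\hat w)\big]\,.
\]
The first term is $O(\eta nV)$, because $\|PG_a-c_a\|\le4r$. The second is $\frac12\langle w,m_a-m_b\rangle+O(\eta nV)$, by~\eqref{eq:centers}, \eqref{eq:good2} and~\eqref{eq:what}. With~\eqref{eq:replace} and the second identity in~\eqref{eq:Psi}, this yields
\[
\tau=\sum_t\Psi(m_a,-w)+O(\eta nV)\,.
\]

The quantities $\hat w$, $G_a$ and $\tau$ are functions of $X_{I^c}$. So is the naming of the centers, if we always name a center after the nearest $PF_a$. Given $X_{I^c}$, the coordinates of $X_i$ are independent spins with means $G_a$. Hence
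\[
\p\big(T_i^{ab}\le0\mid X_{I^c}\big)\le\exp\Big[\sum_t\Psi(G_a,-s\hat w)-s\tau\Big]\,.
\]
We do not condition on $\cE$ here; we only evaluate the right-hand side on $\cE$. By~\eqref{eq:replace}, \eqref{eq:Psi}, \eqref{eq:good1} and~\eqref{eq:DV}, it is at most
\[
\exp\Big[-\sum_td_s(h_a,h_b)+C\eta nV\Big]\le e^{-(1-C\eta)nD_{ab}}\le e^{-(1-C\eta)nD}\,.
\]

\medskip
\emph{Step 5: conclusion.} Let $E_I$ be the number of sites of $I$ that receive a wrong label. On $\cE$, we have $\E[E_I\mid X_{I^c}]\le|I|Ke^{-(1-C\eta)nD}$. By Markov's inequality, $E_I\le e^{\eta nD}\E[E_I\mid X_{I^c}]$ except with probability $e^{-\eta nD}$. If both events hold in every round, the total number of errors is at most
\[
pe^{-(1-C\eta)nD}\le pe^{-(1-\eps)nD}\,.
\]
This is less than $q/L^2$ when $C_0$ is large. Each of the two labelings of a fold then has fewer than $q/L^2$ errors, while each block has at least $q/(2L)$ sites in the fold. So the labels of consecutive rounds are identified correctly.

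Finally, $K\le nD/C_0$ and $K\le p\le e^{q/C_0}$. For $C_0$ large, the failure probabilities above therefore sum, over all rounds, to at most $e^{-nD/C_0}+e^{-q/C_0}$.
\end{proof}

\subsection{Information theoretic limits}\label{sub:lower}

We now show that the exponent is optimal. The bound holds with probability tending to one, and for estimators that know every parameter other than $z$.

\begin{theorem}\label{thm:lower}
Fix $M\ge1$ and $\eps\in(0,1)$. Consider a sequence of models satisfying~\eqref{eq:class}, and of sample sizes, such that
\[
\log(p/q)=o(nD)\,,\qquad nD\le(1-\eps)\log p\,.
\]
Let $z$ be uniform among the labelings with block sizes $p_1,\dots,p_K$. Then every estimator $\hat z$ satisfies
\[
\p\big(\err(\hat z,z)\le e^{-(1+\eps)nD}\big)\to0\,.
\]
\end{theorem}

\begin{proof}
Choose $a\ne b$ with $D_{ab}=D$, and let $s\in(0,1)$ attain the maximum in~\eqref{eq:D}. Since $p/q\ge2$, the assumptions imply $nV\asymp nD\to\infty$ and $q=p^{1-o(1)}$. Fix a constant $\eta>0$ such that $\eta V\le\eps D/10$, and put
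\[
k=pe^{-nD-3\eta nV}\,,\qquad r=pe^{-(1+\eps)nD}\,.
\]
Then $r\ge1$, $k\ge re^{0.7\eps nD}$, and $r<q/2$ for large $p$.

For $i\in S_a$ and $j\in S_b$, let $\lambda_{ij}$ be the sum of~\eqref{eq:swap1} over the observations. It is the loss of log-likelihood caused by exchanging the labels of $i$ and $j$. Call $z$ \emph{loose} for the data if there are sets $A\subset S_a$ and $A'\subset S_b$, each of size at least $k$, such that $\lambda_{ij}\le3\eta nV$ on $A\times A'$. We show that the true labeling is loose with probability tending to one, and then that loose labelings cannot be estimated.

\medskip
\emph{Step 1: decomposition.} Fix $z$ and let $\cM$ be the collection of block magnetizations of all observations. By~\eqref{eq:swap1}, $\lambda_{ij}=Y_i+Y_j+\bar\lambda+\zeta_{ij}$, where
\begin{gather*}
Y_i=\langle w,X_i-\mu_a\rangle\,,\qquad Y_j=\langle-w,X_j-\mu_b\rangle\,,\\
\bar\lambda=\sum_t\big[w(\mu_a-\mu_b)-\kappa(1-\mu_a\mu_b)\big]\,,\qquad \zeta_{ij}=\kappa\sum_t(X_iX_j-\mu_a\mu_b)\,.
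\end{gather*}
The summands of $\zeta_{ij}$ are independent and centered, and $|\kappa|\le2\delta$. By Hoeffding's inequality and Lemma~\ref{lem:floor}, with probability tending to one,
\[
\max_{i,j}|\zeta_{ij}|\le C\delta\sqrt{n\log p}\le C\sqrt{nV\log p/q}=o(1)\,.
\]
Put $\chi_a=\E\Psi(m_a,-w)$ and $\chi_b=\E\Psi(m_b,w)$. Each summand of $\bar\lambda$ has second moment at most $CV$. By Lemma~\ref{lem:swap} and~\eqref{eq:Psi}, its mean is
\[
\E\big[w^{ij}(\sigma_i-\sigma_j)\big]=\E\big[w(m_a-m_b)\big]+O(V/\sqrt q)=\chi_a+\chi_b+o(V)\,.
\]
Hence $\bar\lambda=n(\chi_a+\chi_b)+o_\p(nV)$.

\medskip
\emph{Step 2: many sites are atypical.} For $i\in S_a$, let
\[
\Lambda(u)=\log\E\big[e^{-uY_i}\mid\cM\big]=\sum_t\Psi(\mu_a,-uw)\,.
\]
Both $\Lambda(s)$ and $\Lambda'(s)$ are sums of i.i.d.\ terms bounded by $w^2$, so their variances are $O(nV)$. By Lemmas~\ref{lem:Psi} and~\ref{lem:floor}, replacing $\mu_a$ with $m_a$ changes their means by at most
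\[
Cn\,\E\big[w^2|\mu_a-m_a|\big]\le CnVq^{-1/4}\,.
\]
The function $u\mapsto\E d_u(h_a,h_b)$ has value $D$ and derivative zero at $s$. The first identity in~\eqref{eq:Psi} therefore gives
\[
\Lambda(s)=n(s\chi_a-D)+o_\p(nV)\,,\qquad \Lambda'(s)=n\chi_a+o_\p(nV)\,.
\]

Tilt the conditional law of $X_i$ given $\cM$ by $e^{-sY_i-\Lambda(s)}$. Under the tilted law, $Y_i$ has mean $-\Lambda'(s)$ and variance at most $\|w\|^2=O_\p(nV)$. For $\cM$ in a set of probability tending to one, the event $|Y_i+n\chi_a|\le\eta nV$ thus has tilted probability at least $1/2$. Undoing the tilt, we get on such a set
\[
\p\big(Y_i\le-n\chi_a+\eta nV\mid\cM\big)\ge\tfrac12e^{\Lambda(s)-sn\chi_a-\eta nV}\ge e^{-nD-2\eta nV}\,.
\]
Let $A=\{i\in S_a:Y_i\le-n\chi_a+\eta nV\}$. Its conditional expected size is at least $qe^{-nD-2\eta nV}\ge2k$.

Given $\cM$, the vectors $(w^{(t)}\sigma_i^{(t)})_{i\in S_a}$, $t\in[n]$, are independent uniform permutations of fixed vectors. The entries of such an array are negatively associated: nonincreasing functions of disjoint sets of entries have nonpositive covariance \citep{JDP83}. So the conditional variance of $|A|$ is at most its conditional mean, and $|A|\ge k$ with probability tending to one.

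The same argument, with $(b,-w,1-s)$ in place of $(a,w,s)$, gives at least $k$ sites $j\in S_b$ with $Y_j\le-n\chi_b+\eta nV$. By Step~1, $z$ is loose with probability tending to one.

\medskip
\emph{Step 3: a switching argument.} Fix the data and the output $\hat z$, and let $\varpi$ be the posterior law of $z$. If $\err(\hat z,z)\le r/p$, then $\hat z$ has two distinct classes $T,T'$ with
\begin{equation}\label{eq:close}
|S_a\setminus T|\le r\,,\qquad|S_b\setminus T'|\le r\,.
\end{equation}
Both classes have more than $q/2$ elements, so there are at most $(2p/q)^2$ possible pairs $(T,T')$. Fix one pair, and let $\mathcal Z$ be the set of loose labelings that satisfy~\eqref{eq:close}.

For each $z\in\mathcal Z$, there are at least $(k-r)^2$ pairs $(i,j)\in(A\cap T)\times(A'\cap T')$. Exchanging the labels of such a pair gives a labeling $z'$ with $\varpi(z')\ge e^{-3\eta nV}\varpi(z)$. Let $S'_a,S'_b$ be the blocks $a,b$ of $z'$. Then $j\in S'_a\setminus T$ and $i\in S'_b\setminus T'$, and these two sets have at most $r+1$ elements each. So each $z'$ arises from at most $(r+1)^2$ triples $(z,i,j)$. Consequently
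\[
\varpi(\mathcal Z)\le e^{3\eta nV}\frac{(r+1)^2}{(k-r)^2}\le16e^{-\eps nD}\,.
\]
Since $(2p/q)^2e^{-\eps nD}\to0$, the theorem follows by averaging over the data.
\end{proof}

\begin{corollary}\label{cor:threshold}
Fix $M\ge1$ and $\eps\in(0,1)$. Consider any sequence of models satisfying~\eqref{eq:class} with $p/q=o(\log p)$.
\begin{enumerate}
\item If $n\ge(1+\eps)n^\star$, the estimator of Subsection~\ref{sub:algo} recovers the partition exactly with probability tending to one.
\item If $n\le(1-\eps)n^\star$ and $z$ is uniform given the block sizes, every estimator recovers it exactly with probability tending to zero.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, Theorem~\ref{thm:upper} with $\eps/3$ gives $\err(\hat z,z)<1/p$. In the second, extra observations can be ignored, so we may take $n=\lfloor(1-\eps)n^\star\rfloor$. Since $D\le C$, we then have $nD\sim(1-\eps)\log p$, and Theorem~\ref{thm:lower} applies.
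\end{proof}

For exact recovery one can simply run the estimator with $q=C_0p/\log p$, so that no information on the block sizes is needed. Together with Proposition~\ref{prop:orders} and Theorem~\ref{thm:every}, the corollary gives the list of all sample complexities.

\begin{corollary}\label{cor:orders}
The number of observations needed for exact recovery in a fixed blockmodel has order $p^\rho(\log p)^k$, where $\rho\in\mathbb Q$, $k\in\mathbb Z$, and one of the following holds:
\[
0<\rho<1\,;\qquad \rho=0\text{ and }k\ge1\,;\qquad \rho=1\text{ and }k\le1\,.
\]
Each such pair $(\rho,k)$ occurs for some fixed blockmodel.
\end{corollary}

\begin{remark}
When the ground states are known, the threshold can be made explicit. Take a fixed blockmodel with $\theta=0$ at high temperature, meaning that $A=\diag(\pi)^{-1}-B$ is positive definite. Then $g$ is bounded below by its second order Taylor polynomial at $0$. By Laplace's method, $\sqrt p\,(\pi_a\mu_a)_a$ converges with all moments to $\mathcal N(0,A^{-1})$. Since $d_s(u,v)=\frac12s(1-s)(u-v)^2(1+O(u^2+v^2))$, we obtain
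\[
n^\star\sim\frac{8\,p\log p}{\min_{a\ne b}(B_a-B_b)^\top A^{-1}(B_a-B_b)}\,.
\]
\end{remark}

\begin{remark}
\citet{BRS19} suggested that their model has threshold $C^\star\log p/[(\beta-\alpha)(\Delta-\Omega)]$ for a universal $C^\star$. Here $\Delta$ and $\Omega$ are the spin correlations within and across blocks. Take $\alpha<0$ and $\beta-\alpha>2$. They show that $\mu$ concentrates at $\pm(x,-x)$, where $x>0$ solves $x=\tanh((\beta-\alpha)x/2)$, and that $\Delta-\Omega\to2x^2$. Then $D\to-\frac12\log(1-x^2)$, which forces
\[
C^\star=\frac{8x\artanh x}{-\log(1-x^2)}\,.
\]
This tends to $8$ as $x\to0$ and to $4$ as $x\to1$, so the constant is not universal.
\end{remark}

\section{Conclusion and open problems}\label{sec:conclusion}

We have studied clustering in Ising models with arbitrary block couplings and fields of bounded width. Three conclusions emerge.
\begin{enumerate}
\item The Chernoff information $D$ between local fields gives both the threshold for exact recovery and the exponent of partial recovery, in every phase.
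\item One polynomial-time estimator attains both, without knowing the number of blocks, the parameters or the ground states.
\item The orders $\log p$, $\sqrt p\log p$ and $p\log p$ found for two symmetric blocks belong to a family that contains every rational exponent in $[0,1]$, and no fixed blockmodel falls outside this family.
\end{enumerate}

Small blocks remain open. When $q$ is much smaller than $p/\log p$, Theorem~\ref{thm:upper} gives exact recovery from order $p/(qD)$ observations, which exceeds $n^\star$. For one high temperature Curie--Weiss block of size $q$ hidden among independent spins, this is of order $p$. That problem resembles sparse principal component analysis, where efficient methods are believed to need more data than the optimal ones \citep{BR13}. We expect a similar gap here, but have not proved it.

When $nD$ is bounded, our results do not give the exact optimal overlap with the true partition. At high temperature this is the regime $n\asymp p$, where spectral thresholds should play a role.

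Finally, our proofs use the exchangeability of sites within a block. It would be interesting to know whether the same threshold holds when the couplings follow the blocks only on average, as they do on a dense random graph with communities.

\appendix

\section{Facts about Curie--Weiss potentials}\label{app:cw}

Potentials were defined in~\eqref{eq:potential}. \citet{EN78} obtained critical points of any order in Curie--Weiss models by changing the distribution of a single spin. The first lemma does this for binary spins, with fields placed at the nodes of a quadrature rule.

\begin{lemma}\label{lem:wells}
For every $N\ge2$ there are nonnegative potentials $W_0,W$ on $\R$, both of order $u^2$ at infinity, with the following properties. The function $W_0$ vanishes only at $\pm1$, and $W_0(u)\asymp(u\mp1)^2$ there. The function $W$ vanishes only at $0$, and $W(u)\asymp u^{2N}$ there.
\end{lemma}

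\begin{proof}
Take $W_0(u)=\frac12(u^2-1)\tanh1-\psi(u)+\psi(1)$. Its properties follow from the strict concavity of $\tanh$ on $(0,\infty)$.

Let $t_j\in(-1,1)$ and $\omega_j>0$ be the $N-1$ nodes and weights of Gauss--Legendre quadrature for the uniform probability on $[-1,1]$. For smooth $\varphi$, the classical error formula reads
\[
\frac12\int_{-1}^1\varphi-\sum_j\omega_j\varphi(t_j)=c_N\,\varphi^{(2N-2)}(\zeta)
\]
for some $\zeta\in(-1,1)$, where $c_N>0$. Define $W$ by $W(0)=0$ and
\[
W'(u)=u-\sum_j\frac{\omega_j}{1-t_j^2}\big[\tanh(u+\artanh t_j)-t_j\big]\,.
\]
This is a potential, and $W'(u)-u$ is bounded. Put $\tau=\tanh u$ and $\varphi(t)=\tau/(1+\tau t)$. Then $u=\frac12\int_{-1}^1\varphi$, and $\tanh(u+\artanh t)-t=(1-t^2)\varphi(t)$. Hence
\[
W'(u)=c_N\,(2N-2)!\,\Big(\frac{\tau}{1+\tau\zeta}\Big)^{2N-1}\,.
\]
This has the sign of $u$, and has order $u^{2N-1}$ near $0$.
\end{proof}

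The second lemma shows that positivity of the weights $c_a$ is no local constraint. The differentiation in its proof is a familiar step in the theory of neural network approximation \citep{LLPS93}.

\begin{lemma}\label{lem:jets}
Let $y^+\ne y^-$ be points of a Euclidean space, and let $N\ge1$. There is a potential with any prescribed Taylor polynomials of degree $2N$ at $y^+$ and $y^-$.
\end{lemma}

\begin{proof}
The jets of potentials form a convex cone in a finite-dimensional space. Suppose that it is not the whole space. Then some nonzero linear functional $\mathcal L$ of the jet is nonpositive on all potentials. This functional vanishes on polynomials of degree at most two, and $\mathcal L[\psi(\langle\xi,\cdot\rangle+\theta)]\ge0$ for all $\xi$ and $\theta$.

Since $\int\psi''=2$, Taylor's formula gives
\[
\int_\R\big[\psi(u+\theta)-\psi(\theta)-u\psi'(\theta)\big]\,d\theta=u^2\,.
\]
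The integrand and its derivatives in $u$ decay exponentially in $\theta$, locally uniformly in $u$. We may therefore put $u=\langle\xi,y\rangle$ and apply $\mathcal L$ under the integral. This gives $\int\mathcal L[\psi(\langle\xi,\cdot\rangle+\theta)]\,d\theta=0$. The integrand is continuous and nonnegative, so it vanishes for all $\xi$ and $\theta$.

Differentiating at $\xi=0$ gives $\psi^{(j)}(\theta)\,\mathcal L[Q]=0$ for every monomial $Q$ of degree $j$. As $\psi$ is not a polynomial, $\mathcal L$ vanishes on all polynomials. But every jet is that of a polynomial, so $\mathcal L=0$, a contradiction.
\end{proof}

\section{Inequalities}\label{app:ineq}

\subsection{The cumulant generating function of a spin}

\begin{lemma}\label{lem:Psi}
For $m,m'\in[-1,1]$, $|x|\le2M$ and $x'\in\R$, we have $|\partial_x\Psi(m,x)|\le|x|$ and
\begin{align*}
|\partial_x\Psi(m,x)-\partial_x\Psi(m',x)|&\le C|x|\,|m-m'|\,,\\
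|\Psi(m,x)-\Psi(m',x')|&\le Cx^2|m-m'|+|x-x'|\big(|x|+|x'|\big)\,.
\end{align*}
\end{lemma}

\begin{proof}
The function $\Psi$ is smooth on $[-1,1]\times\R$, and $\Psi(m,0)=\partial_x\Psi(m,0)=0$. The derivative $\partial_x^2\Psi$ is the variance of a spin, so it lies in $[0,1]$. The derivative $\partial_m\partial_x^2\Psi$ is bounded for $|x|\le2M$. The claims follow by integration, passing through $(m',x)$ for the last one.
\end{proof}

\subsection{Projections of sub-Gaussian vectors}

\begin{lemma}\label{lem:nets}
Let $P$ be a fixed orthogonal projector. If $Z$ is a sub-Gaussian vector and $\mathrm{rank}\,P\le d$, then $\p(\|PZ\|>8\sqrt d)\le e^{-d}$. If $Z$ is a matrix with $k$ columns whose entries form a sub-Gaussian vector, and $\mathrm{rank}\,P+k\le d$, then $\p(\|PZ\|_\op>8\sqrt d)\le e^{-d}$.
\end{lemma}

\begin{proof}
A linear form in $Z$ of norm one exceeds $4\sqrt d$ with probability at most $e^{-4d}$. Take $\frac14$-nets of the relevant unit spheres. Each of the two norms is then at most twice a maximum of at most $9^d$ such forms, and $9e^{-4}<e^{-1}$.
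\end{proof}

\subsection{Singular Laplace integrals}

The following consequence of the resolution of singularities is contained in \citet[Theorem~2.10]{Lin17}; see also \citet{AGV88}. That theorem gives a full asymptotic expansion. The expansion has a nonzero term because the integral is at least a power of $p$.

\begin{lemma}\label{lem:laplace}
Let $\Omega\subset\R^K$ be a compact box with nonempty interior. Let $g$ and $\varphi$ be real analytic near $\Omega$, with $g$ nonconstant, $\varphi\ge0$ and $\varphi\not\equiv0$. There are a rational $\lambda>0$ and an integer $k\ge0$ such that, as $p\to\infty$,
\[
\int_\Omega\varphi\,e^{-p(g-\min_\Omega g)}\asymp p^{-\lambda}(\log p)^k\,.
\]
\end{lemma}

\end{document}
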